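\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{{\mathbb R}}
\def\om{{\omega}}
\def\lra{{\longrightarrow}}
\def\ham{{\mathfrak{ham}}}
\def\fsp{{\mathfrak{sp}}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\Sp{{\mathrm{Sp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Factorization and growth of exotic classes]
{Factorization and growth of the exotic characteristic classes of
transversely symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gel'fand-Fuks cohomology, Hamiltonian vector fields,
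transversely symplectic foliation, leaf cohomology, graph cohomology}
\subjclass[2020]{Primary 57R32; Secondary 17B56, 17B66, 57R17}

\begin{abstract}
Kotschick and Morita showed that the Gel'fand-Kalinin-Fuks class is the product
of a leaf cohomology class and the transverse symplectic class $\om$, and Mikami
proved the same for the Metoki class. We show that every class of positive degree
in the relative cohomology of formal Hamiltonian vector fields on the plane
factors in this way. In dimension $2n$, every class of non-zero weight has a
cocycle divisible by $\om$, and a class of weight different from $2$ is the
product of a leaf class and $\om^n$ if and only if $\om$ annihilates it.
We also prove that the cohomology is infinite-dimensional for every $n$, with
infinitely many independent classes that factor, and we disprove a conjecture of
Kotschick and Morita for $n\geq 3$.
\end{abstract}

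\maketitle

\section{Introduction}

Write $\ham_{2n}$ for the Lie algebra of formal Hamiltonian vector fields on
$\bR^{2n}$, and $\ham^0_{2n}$ for the subalgebra of fields vanishing at the
origin. The continuous cohomology of $\ham_{2n}$ relative to $\fsp=\fsp(2n,\bR)$
is graded by degree and by weight, and it supplies characteristic classes of
transversely symplectic foliations of codimension $2n$. It contains the
symplectic class $\om$ and the Pontrjagin classes $p_i$. We call a class
{\it exotic} if it is not a polynomial in these.

The first exotic class was found for $n=1$ by Gel'fand, Kalinin and Fuks
\cite{GKF}; it has degree $7$ and weight $8$. Perchik \cite{P} detected finitely
many more by computing Euler characteristics, and Metoki \cite{Me} constructed
one of degree $9$ and weight $14$. It has long been expected that there are
infinitely many; see \cite{KM07}, and \cite{MF} for experimental evidence about
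this cohomology. Fuchs \cite{F85} proved that for $n=1$ the cohomology is
finite-dimensional in each single degree.

Kontsevich \cite{K} observed that the cohomology of $\ham^0_{2n}$ gives classes
in the leaf cohomology of a foliation, and that multiplication by $\om^n$ defines
a homomorphism
\begin{equation}\label{eq:K}
\wedge\om^n\colon H^*(\ham^0_{2n},\fsp)\lra H^{*+2n}(\ham_{2n},\fsp) \ .
\end{equation}
Kotschick and Morita \cite{KM} proved that the Gel'fand-Kalinin-Fuks class lies
in its image, and predicted the same for the Metoki class. Mikami \cite{Mi}
confirmed the prediction. Both proofs compute the coboundary matrices in one
weight with the help of a computer, as does the determination of
$H^*(\ham^0_2,\fsp)$ in weights below $20$ in \cite{MNK}. Factorizations of
Pontrjagin monomials were obtained in \cite{KM} and, by Chern-Weil theory, by
Bowden \cite{B}.

This paper has three aims. The first is to prove the factorization in all weights
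at once. For $n=1$ we show that \eqref{eq:K} is onto the whole cohomology of
positive degree. For general $n$ we show that every class of non-zero weight has
a cocycle divisible by $\om$, and that outside weight $2$ the image of
\eqref{eq:K} is the kernel of multiplication by $\om$. The proofs use the Euler
vector field and need no machine computation.

The second aim is to show that these results apply to infinitely many classes.
For every $n$, the cohomology of $\ham_{2n}$ and the image of \eqref{eq:K} are
infinite-dimensional, and we determine their order of growth. We know of no
earlier proof of infinite-dimensionality, even for $n=1$.

The third aim is to determine the cohomology in the top degree of each weight in
terms of trivalent graphs. This disproves a conjecture of \cite{KM} for
$n\geq 3$, and it produces exotic classes of non-positive weight for $n\geq4$.

For $n\geq 2$ we do not decide whether {\it all} classes of positive weight lie
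in the image of \eqref{eq:K}. We return to this in the last section.

\section{Cochains on formal Hamiltonian vector fields}

Let $\cO=\bR[[z_1,\dots,z_{2n}]]$ with the standard Poisson bracket, and let
$S^kV\subset\cO$ be the space of homogeneous polynomials of degree $k$. We
identify $\fg=\ham_{2n}=\cO/\bR$ with the series without constant term, so that
$$
[f,h]=\{f,h\}-\{f,h\}(0) \ .
$$
Then $\fsp=S^2V$, and $\fg^0=\ham^0_{2n}$ consists of the series of order at
least $2$. The continuous dual $\fg^*$ has a basis $\xi^I$, $|I|\geq 1$, dual to
the monomials $z^I$. The cochain complex is $\Lambda^*\fg^*$. We give $\xi^I$ the
{\it weight} $|I|-2$; the differential preserves weights. The symplectic cocycle
$$
\om(f,h)=\{f,h\}(0)
$$
has weight $-2$.

Let $\fk$ be one of the subalgebras $0$, $\mathfrak u(n)$, $\fsp$. We write
$C=C^*(\fg,\fk)$ for the complex of $\fk$-basic cochains, and
$$
\cH^k_w=H^k(\ham_{2n},\fk)_w \ ,\qquad \cL^k_w=H^k(\ham^0_{2n},\fk)_w
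$$
for the cohomology of degree $k$ and weight $w$. An omitted index is summed over.
In each weight the complexes are finite-dimensional.

Call $\xi^I$ {\it linear} if $|I|=1$. Let $F^p\subset C$ consist of the cochains
in which every term has at least $p$ linear factors. Since $\fg^0$ is a
subalgebra, $F^p$ is a subcomplex. We have
$$
C/F^1=C^*(\fg^0,\fk) \ ,\qquad \om\in F^2 \ ,\qquad F^{2n+1}=0 \ .
$$
Consequently there are chain maps
$$
\wedge\om\colon C/F^{2n-1}\lra C \ ,\qquad \wedge\om^n\colon C/F^1\lra C \ ,
$$
which coincide for $n=1$. The second is an isomorphism onto $F^{2n}$ and induces
Kontsevich's homomorphism.

On a foliated manifold, $F^p$ corresponds to the $p$-th power of the ideal of
forms vanishing along the leaves. Thus $\cL$ maps to leaf cohomology, and a
factorization $c=\eta\wedge\om^n$ gives the same factorization of the
characteristic class of every transversely symplectic foliation; see \cite{K},
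\cite[\S 2]{KM}. The results that we extend are the following.

\begin{theorem}[{\bf Kotschick-Morita \cite{KM}, Mikami \cite{Mi}}]\label{th:old}
Let $n=1$ and $\fk=\fsp$. The map $\wedge\om\colon\cL_{w+2}\to\cH_w$ is an
isomorphism for $w=-2$ and $w=8$, and $p_1$ lies in its image. The Metoki class
lies in $\om\wedge\cL^7_{16}$.
\end{theorem}

Finally, the projection of the series of order at least $3$ onto $S^3V$ gives
cocycles $(\Lambda^*S^3V^*)^{\Sp}\subset C^*(\fg^0,\fsp)$, where
$\Sp=\Sp(2n,\bR)$. Following \cite{KM}, we denote the composition with
\eqref{eq:K} by
$$
\Phi\colon(\Lambda^*S^3V^*)^{\Sp}\lra H^{*+2n}(\ham_{2n},\fsp) \ .
$$

\section{Statements of the main results}

We begin with the plane.

\begin{theorem}\label{th:plane}
Let $n=1$. For every $k$ and every $w\neq0$ the homomorphism
$$
\wedge\om\colon H^{k-2}(\ham^0_2,\fk)_{w+2}\lra H^k(\ham_2,\fk)_w
$$
is surjective. For $\fk=\fsp$, every class of positive degree is the product of
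a leaf cohomology class and $\om$.

If $w\neq0,-2$, then $\cH^k_w$ embeds in the kernel of $\wedge\om$ on
$\cL^{k-3}_{w+4}$.
\end{theorem}

The last assertion shows that the factorization is not unique in general. The
Gel'fand-Kalinin-Fuks and Metoki classes give non-zero elements of $\cL^4_{12}$
and $\cL^6_{18}$ that are killed by $\om$. These agree with the terms $+t^{12}$
and $+t^{18}$ in the series of Euler characteristics in \cite[\S5]{KM}.

Theorem \ref{th:plane} will be deduced from a result valid in all dimensions.

\begin{theorem}\label{th:main}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] For $w\neq0$ the homomorphism
$$
\wedge\om\colon H^{k-2}(C/F^{2n-1})_{w+2}\lra\cH^k_w
$$
is surjective. In particular $\om^n\wedge\cH_w=0$.
\item[(ii)] There are homomorphisms
$\Delta\colon\cH^k_w\to\cL^{k-2n-1}_{w+2n+2}$ with $\om^n\wedge\Delta(c)=0$ for
all $c$, such that for $w\neq2$ the sequence
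$$
\cL^{k-2n}_{w+2n}\xrightarrow{\ \wedge\om^n\ }\cH^k_w
\xrightarrow{\ \wedge\om\ }\cH^{k+2}_{w-2}
\xrightarrow{\ \Delta\ }\cL^{k-2n+1}_{w+2n}
$$
is exact. In particular, a class $c$ of weight $w\neq2$ is of the form
$\eta\wedge\om^n$ with $\eta\in\cL$ if and only if $\om\wedge c=0$.
\end{enumerate}
\end{theorem}

Since $\om^n$ is non-zero on the abelian subalgebra of translations, the example
$c=\om$ shows that the exponent $n$ in (i) cannot be lowered. For $n\geq2$ it
also shows that a class of non-zero weight need not be of the form
$\eta\wedge\om^n$.

\begin{corollary}\label{cor:prod}
Every product of $n+1$ classes of non-zero weight in $H^*(\ham_{2n},\fk)$
vanishes. In $H^*(\ham_2,\fsp)$ every product of two classes of positive degree
vanishes.
\end{corollary}

The next result measures how many classes there are, and how many of them factor.

\begin{theorem}\label{th:growth}
Let $n\geq1$ and $\fk=\fsp$. Let $b_w$ be the dimension of $\cH_w$, or of the
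image of $\wedge\om^n$ in $\cH_w$, or of the kernel of $\wedge\om^n$ on $\cL_w$.
In each of the three cases
$$
0<\limsup_{w\to\infty}\frac{\log(1+b_w)}{w^{2n/(2n+1)}}<\infty \ .
$$
In particular, infinitely many linearly independent exotic classes are of the
form $\eta\wedge\om^n$, and $H^k(\ham_{2n},\fsp)\neq0$ for infinitely many $k$.
\end{theorem}

Let $\cA_j$ be the space of vertex oriented trivalent graphs with $2j$ vertices,
not necessarily connected, modulo the AS and IHX relations. Let $p(j)$ be the
number of partitions of $j$.

\begin{theorem}\label{th:top}
Let $\fk=\fsp$ and $j\geq0$. The homomorphism $\Phi$ maps
$(\Lambda^{2j}S^3V^*)^{\Sp}$ onto $\cH^{2n+2j}_{2j-2n}$. This group is isomorphic
to $\cA_j$ for $j\leq n$, and
$$
\dim\cH^{4n+2}_2\geq\dim\cA_{n+1}-p(n+1) \ .
$$
Consequently:
\begin{enumerate}
\item[(a)] for $n\geq3$, $\Phi$ is non-zero on $(\Lambda^{2n+2}S^3V^*)^{\Sp}$;
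\item[(b)] for $4\leq j\leq n$, the image of $\Phi$ contains exotic classes of
degree $2n+2j$ and weight $2j-2n\leq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) disproves the conjecture in \cite[Remark 5]{KM} that $\Phi$ vanishes in
degrees above $2n$. Part (b) contradicts, for $n\geq4$, the statement that $\om$
and the $p_i$ generate the cohomology of non-positive weight. This statement is
recalled in the introduction of \cite{KM} and attributed there to \cite{GKF}; we
do not use it. For the same $n$, the image of $\Phi$ is larger than stated in
\cite[Theorem 4]{KM}.

Part (b) is the formal counterpart of Sawon's result \cite{S} that in complex
dimension $8$ not all Rozansky-Witten invariants are linear combinations of Chern
numbers. The relations counted in our proof are the polywheels of that work.
\end{remark}

\section{Proofs of the main results}

In this section we prove everything except Theorem \ref{th:growth}.

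Let $\cD$ be the continuous dual of $\cO$, that is, the space of distributions
supported at the origin. It is a $\fg$-module by
$(f\cdot u)(\phi)=-u(\{f,\phi\})$, and an $\cO$-module by
$(\phi u)(\phi_1)=u(\phi\phi_1)$. The multiplication $\cO\otimes\cD\to\cD$ and
the map
$$
\textstyle\int\colon\cD\lra\bR \ ,\qquad \int u=u(1) \ ,
$$
are $\fg$-equivariant. The kernel of $\int$ is the coadjoint module $\fg^*$.
Thus $\cD=\fg^*\oplus\bR\delta$ as a vector space, where $\delta(\phi)=\phi(0)$.
We say that $\xi^I\in\cD$ has {\it order} $|I|$ and weight $|I|-2$, and that
$\delta$ has order $0$ and weight $-2$.

Let $C(\cD)=C^*(\fg,\fk;\cD)$ be the complex of basic elements of
$\Lambda^*\fg^*\otimes\cD$, with differential
\begin{equation}\label{eq:d}
d(c\otimes u)=dc\otimes u+\sum_I\xi^I\wedge c\otimes z^I\cdot u \ .
\end{equation}
It is finite-dimensional in each weight, and $\int\colon C(\cD)\to C$ is a chain
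map. The following lemma is a case of the standard description of cohomology with
coefficients in an induced module; compare \cite[Chapter 1]{F}.

\begin{lemma}\label{lem:K}
The map $C^*(\fg^0,\fk)\to C(\cD)$, $\alpha\mapsto\om^n\wedge\alpha\otimes\delta$,
is a chain map and induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
We have $z^I\cdot\delta=0$ for $|I|\geq2$, and $\xi^I\wedge\om^n=0$ for $|I|=1$.
So the map commutes with $d$.

Filter $C(\cD)$ by the order of the distribution minus the degree of the cochain,
and filter the source accordingly. The terms of \eqref{eq:d} with $|I|=1$ raise
the order by one, and no other term raises it. Hence the differential of the
associated graded complex is
$$
\partial(c\otimes u)=\sum_{|I|=1}\xi^I\wedge c\otimes z^I\cdot u \ .
$$
This complex is the $\fk$-invariant part of
$$
(\Lambda^*V^*\otimes\cD,\partial)\otimes\Lambda^*(\fg^0/\fk)^* \ .
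$$
The $2n$ operators $z^I$ with $|I|=1$ act on $\cD$ as the partial derivatives, up
to sign and order. So $\cD$ is the free module generated by $\delta$ over the
polynomial ring in these operators. The first factor is therefore a Koszul
complex, and its cohomology is spanned by $\om^n\otimes\delta$. Taking
$\fk$-invariants is exact, since $\fk$ acts completely reducibly. Thus the map is
a quasi-isomorphism on associated graded complexes. The filtration is finite in
each weight, and the lemma follows.
\end{proof}

We need two more constructions. Let $\iota_I$ be the contraction with $z^I$. For
$c\in C$ put
$$
c'=\sum_I\iota_Ic\otimes\xi^I\in C(\cD) \ .
$$
This is the map to cochains with coadjoint coefficients that is used to study
variations of characteristic classes; see \cite{GFF}. It preserves weights and
lowers degrees by one.

Let $E=\sum z_i\,\partial/\partial z_i$ be the Euler field, and define a
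$1$-cochain on $\fg$ with values in $\cO$ by
$$
\vartheta(f)=f-\tfrac12Ef \ ,\qquad\text{that is,}\qquad
\vartheta=\sum_{|I|\geq1}\bigl(1-\tfrac{|I|}2\bigr)\,\xi^I\otimes z^I \ .
$$
It is $\Sp$-invariant and vanishes on $\fsp$. The multiplication
$\cO\otimes\cD\to\cD$ therefore gives an operator
$\gamma\mapsto\vartheta\wedge\gamma$ on $C(\cD)$. The sums involved are finite
because distributions have finite order.

\begin{lemma}\label{lem:id}
For $c\in C$ of weight $w$ and $\gamma\in C(\cD)$ we have
\begin{gather}
d(c')=-(dc)' \ ,\qquad \textstyle\int c'=0 \ ,\label{eq:1}\\
(\om\wedge c)'=d\delta\wedge c+\om\wedge c' \ ,\label{eq:2}\\
d(\vartheta\wedge\gamma)=\om\wedge\gamma-\vartheta\wedge d\gamma \ ,\label{eq:3}\\
\textstyle\int\vartheta\wedge c'=-\frac w2\,c \ ,\qquad
\vartheta\wedge(c\otimes\delta)=0 \ .\label{eq:4}
\end{gather}
\end{lemma}

\begin{proof}
Cartan's formula reads
$\iota_Id+d\iota_I=\sum_J(z^I\cdot\xi^J)\wedge\iota_J$. Together with
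\eqref{eq:d}, it reduces the first equation in \eqref{eq:1} to
$$
\sum_I(z^I\cdot\xi^J)\otimes\xi^I=-\sum_I\xi^I\otimes(z^I\cdot\xi^J) \ ,
$$
which is the skew-symmetry of the bracket. The second equation holds because
$\xi^I(1)=0$.

Both $\om'$ and $d\delta$ send $f\in\fg$ to the distribution
$\phi\mapsto-\{f,\phi\}(0)$. So $\om'=d\delta$, and \eqref{eq:2} is the Leibniz
rule for $\iota_I$.

The operator $D=1-\frac12E$ acts on $S^kV$ as $-(k-2)/2$. It is therefore a
derivation of the Poisson bracket, and $D1=1$. Hence
$$
d\vartheta(f,h)=\{f,Dh\}+\{Df,h\}-D\bigl(\{f,h\}-\{f,h\}(0)\bigr)=\{f,h\}(0) \ .
$$
That is, $d\vartheta=\om\otimes1$, which gives \eqref{eq:3}. Finally
$$
{\textstyle\int}\vartheta\wedge c'
=-\frac12\sum_I(|I|-2)\,\xi^I\wedge\iota_Ic=-\frac w2\,c \ ,
$$
and the product of $\delta$ with a function vanishing at the origin is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
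Let $c\in C$ be a cocycle of degree $k$ and weight $w$. By \eqref{eq:1}, $c'$ is
a cocycle. By Lemma \ref{lem:K} we can write
\begin{equation}\label{eq:dec}
c'=\om^n\wedge\alpha\otimes\delta+d\beta \ ,
\end{equation}
where $\beta\in C(\cD)$, and $\alpha\in C^*(\fg^0,\fk)$ is a cocycle of degree
$k-2n-1$ and weight $w+2n+2$. The class of $\alpha$ depends only on that of $c$,
and we define $\Delta[c]=[\alpha]$. Put $b=\int\beta$. Applying $\int$ to
\eqref{eq:dec} gives
\begin{equation}\label{eq:db}
db=-\om^n\wedge\alpha \ .
\end{equation}
In particular $\om^n\wedge\Delta[c]=0$. Next multiply \eqref{eq:dec} by
$\vartheta$ and apply $\int$. By \eqref{eq:4} and \eqref{eq:3} we get
\begin{equation}\label{eq:key}
-\frac w2\,c={\textstyle\int}\vartheta\wedge d\beta
=\om\wedge b-d{\textstyle\int}\vartheta\wedge\beta \ .
\end{equation}
By \eqref{eq:db}, $b$ is a cocycle modulo $F^{2n}\subset F^{2n-1}$. For $w\neq0$,
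equation \eqref{eq:key} therefore proves the surjectivity in (i). Since
$\om^{n+1}=0$ as a cochain, it also gives $\om^n\wedge[c]=0$.

For (ii), continue with the cocycle $c$ and put
$$
\gamma=c\otimes\delta+\vartheta\wedge c' \ .
$$
Lemma \ref{lem:id} gives
\begin{equation}\label{eq:gamma}
d\gamma=d\delta\wedge c+\om\wedge c'=(\om\wedge c)' \ ,\qquad
{\textstyle\int}\gamma=\Bigl(1-\frac w2\Bigr)c \ .
\end{equation}

We first prove exactness at $\cH^k_w$. The composition vanishes because
$\om^{n+1}=0$. Conversely, suppose that $\om\wedge c=da$. By \eqref{eq:gamma} and
\eqref{eq:1}, $\gamma+a'$ is a cocycle. By Lemma \ref{lem:K} it is cohomologous
to $\om^n\wedge\eta\otimes\delta$ for a cocycle $\eta$ of $C^*(\fg^0,\fk)$.
Applying $\int$, and using $\int a'=0$, we obtain
$$
\Bigl(1-\frac w2\Bigr)[c]=\om^n\wedge[\eta] \ .
$$
Since $w\neq2$, the class $[c]$ lies in the image of $\wedge\om^n$.

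Now we prove exactness at $\cH^{k+2}_{w-2}$. By \eqref{eq:gamma},
$(\om\wedge c)'$ is exact, so $\Delta(\om\wedge[c])=0$. Conversely, let $c_1$ be
a cocycle of weight $w-2\neq0$ with $\Delta[c_1]=0$. In \eqref{eq:dec} for $c_1$
we can then take $\alpha=0$. By \eqref{eq:db} the corresponding cochain $b$ is a
cocycle, and by \eqref{eq:key} the class $[c_1]$ is a multiple of
$\om\wedge[b]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
For $n=1$ we have $C/F^{2n-1}=C^*(\fg^0,\fk)$. So the first assertion is
Theorem \ref{th:main}(i).

For $\fk=\fsp$ it remains to treat weight $0$. In $C^*(\fg,\fsp)$ there are no
factors $\xi^I$ with $|I|=2$, so a cochain of weight $0$ and positive degree has
a linear factor in every term. Its part with exactly one linear factor lies in
$(V^*\otimes S^3V^*)^{\Sp}=0$. Hence the cochain lies in $F^2$, which $\wedge\om$
identifies with $C^*(\fg^0,\fsp)$.

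If $w\neq0,-2$, then $\om\wedge\cH_{w+2}=0$ by Theorem \ref{th:main}(i). By
Theorem \ref{th:main}(ii), $\Delta\colon\cH^k_w\to\cL^{k-3}_{w+4}$ is injective,
and its image is killed by $\om$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
Each factor is represented by a cocycle divisible by $\om$, and $\om^{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
Consider a monomial of degree $k$ and weight $w$ that has $k_i$ factors from
$S^iV^*$, with $k_2=0$. Then
$$
k-w=2k_1-\sum_{i\geq3}(i-3)k_i \ ,\qquad k_1\leq2n \ .
$$
Hence $k\leq4n+w$, and $k\geq4n+w-1$ forces $k_1=2n$. In these two highest
degrees, $C_w$ coincides with $F^{2n}_w$. Taking $w=2j-2n$, we find that
$$
\wedge\om^n\colon\cL^{2j}_{2j}\lra\cH^{2n+2j}_{2j-2n}
$$
is an isomorphism. In $C^*(\fg^0,\fsp)_{2j}$ the highest degree is $2j$, and the
cochains of that degree form $(\Lambda^{2j}S^3V^*)^{\Sp}$. This proves the
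surjectivity of $\Phi$.

It remains to compute $T_j(n)=H^{2j}(\ham^0_{2n},\fsp)_{2j}$. For $n$ large this
space is $\cA_j$; see \cite{GN} and \cite[\S5]{MSS}.

Evaluating an $m$-cochain on powers of vectors $v_1,\dots,v_m\in V$ identifies
$C^m(\fg^0,\fsp)$ with a space of $\Sp$-invariant polynomials in these vectors.
It consists of the polynomials that are skew-symmetric under permutations and
have order at least $3$ in each $v_a$. By the fundamental theorems of invariant
theory \cite[Chapter VI]{W}, the ring of all invariants is generated by the
symplectic products $x_{ab}=-x_{ba}$ of $v_a$ and $v_b$. The ideal of relations
is generated by the Pfaffians of size $2n+2$ of the matrix $(x_{ab})$.

It follows that the restriction from $\ham^0_{2n+2}$ to $\ham^0_{2n}$ is a
surjective map of relative complexes, and that it is bijective in degrees
$m\leq2n+1$. Therefore $T_j(n)\cong\cA_j$ for $j\leq n$. Moreover, $T_{n+1}(n)$
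is the quotient of $T_{n+1}(n+1)\cong\cA_{n+1}$ by the image of the kernel of the
restriction in degree and weight $m=2n+2$.

This kernel consists of the polynomials $\mathrm{Pf}(x_{ab})\cdot Q$, where $Q$
is symmetric under permutations and has degree $2$ in each index. A monomial of
$Q$ is, up to sign, a product of disjoint cycles
$x_{a_1a_2}x_{a_2a_3}\cdots x_{a_la_1}$. Its symmetrization depends only on the
lengths of the cycles. Reversing a cycle of length $l$ multiplies the monomial by
$(-1)^l$, so the symmetrization vanishes unless all lengths are even. Thus the
kernel has dimension at most $p(n+1)$, which gives the stated inequality.

The algebra $\bigoplus_j\cA_j$ is the polynomial algebra on its connected part.
It has two generators for $j=4$; see \cite[\S5]{MSS}. It has at least one for
every $j\geq1$: the weight system of $\mathfrak{sl}_2$ with its Killing form
takes the value $\pm3$ on the theta graph with $j-1$ bigons inserted in an edge.
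Hence $\dim\cA_j>p(j)$ for $j\geq4$, and (a) follows. The monomials in $\om$ and
the $p_i$ of degree $2n+2j$ and weight $2j-2n$ are the products
$\om^{n-j}p_{i_1}\cdots p_{i_s}$ with $i_1+\dots+i_s=j$. There are $p(j)$ of
them, and (b) follows.
\end{proof}

\section{The Euler characteristic of $H^*(\ham_{2n},\fsp)$}

In this section $\fk=\fsp$. Our starting point is Perchik's formula \cite{P} for
the series $\chi(t)=\sum_w\chi(\cH_w)t^w$. In integral form it reads
\begin{equation}\label{eq:P}
\chi(t)=\int_K\det(1-t^{-1}g)\prod_{k\geq3}\det(1-t^{k-2}S^kg)\,dg \ ,
\qquad 0<|t|<1 \ .
\end{equation}
Here $K$ is the compact form of $\Sp$, acting on $V\otimes\mathbb C$. The formula
follows by counting invariant cochains with characters. We show by Laplace's
method that $\chi(t)$ becomes very large as $t\to1$ along a suitable complex
direction.

\begin{proposition}\label{prop:chi}
Put $\psi=\pi/(2n+1)$, $a=\cos\psi$ and $Z=\sum_{m\geq1}m^{-2n-1}$. For
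$t=\exp(-re^{i\psi})$ we have
$$
\lim_{r\to0^+}r^{2n}\log|\chi(t)|=Za>0 \ .
$$
\end{proposition}

\begin{proof}
Let $g$ have the eigenvalues $e^{\pm i\varphi_j}$, $j=1,\dots,n$. By Weyl's
integration formula, $\chi(t)$ is a positive constant times
\begin{equation}\label{eq:W}
\int_{[-\pi,\pi]^n}J(\varphi)\det(1-t^{-1}g)\,e^{-G(t,\varphi)}\,d\varphi \ .
\end{equation}
Here $J(\varphi)=\prod_\alpha4\sin^2(\alpha(\varphi)/2)$ is a product over the
$n^2$ positive roots, and $G=\sum_{m\geq1}R_m/m$ with
\begin{align*}
R_m&=\sum_{k\geq3}t^{m(k-2)}\tr S^kg^m\\
&=t^{-2m}\Bigl(\frac1{\det(1-t^mg^m)}-1-t^m\tr g^m-t^{2m}\tr S^2g^m\Bigr) \ .
\end{align*}
We allow complex $\varphi$ with $|\operatorname{Im}\varphi_j|\leq ra/6$. The
$k$-th term of $R_m$ then has modulus at most $e^{-mrak/6}\dim S^kV$, because
$k-2-k/6\geq k/6$ for $k\geq3$. Therefore
\begin{equation}\label{eq:dom}
|R_m|\leq(1-e^{-mra/6})^{-2n}-1\leq C_1(mr)^{-2n} \ ,
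\end{equation}
with $C_1$ depending only on $n$. This permits termwise limits in $r^{2n}G$. Put
$$
q(y)=-\prod_{j=1}^n(e^{2i\psi}+y_j^2)^{-1} \ .
$$
Since $(2n+1)\psi=\pi$, we have
$q(y)=e^{i\psi}-e^{-i\psi}\sum_jy_j^2+O(|y|^4)$.

\smallskip
\noindent{\it The contribution near the identity.}
By \eqref{eq:dom} and the closed form of $R_m$, the holomorphic functions
$h_r(y)=-r^{2n}G(t,ry)$ converge to $Zq(y)$ as $r\to0$, uniformly on the polydisc
$|y_j|<a/6$. They are invariant under signed permutations of the $y_j$. By
Cauchy's estimates,
$$
h_r(y)=h_r(0)-\lambda_r\sum_jy_j^2+O(|y|^4)
$$
near $y=0$, uniformly in small $r$, where $h_r(0)\to Ze^{i\psi}$ and
$\lambda_r\to\lambda=Ze^{-i\psi}$. Since $\re\lambda=Za>0$, there is
$\epsilon>0$ such that
$$
\re h_r(y)\leq\re h_r(0)-\tfrac12Za|y|^2
$$
for real $y$ with $|y|\leq\epsilon$ and all small $r$.

In the region $|\varphi|\leq\epsilon r$ substitute $\varphi=r^{n+1}x$. The
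function $r^{-2n}\det(1-t^{-1}g)$ is bounded there and tends to $e^{2in\psi}$ for
fixed $x$. The function $r^{-2n^2(n+1)}J(\varphi)$ is bounded by, and tends to,
the homogeneous polynomial $J_0(x)=\prod_\alpha\alpha(x)^2$. By dominated
convergence, this region contributes
\begin{equation}\label{eq:major}
r^N\exp\bigl(r^{-2n}h_r(0)\bigr)
\Bigl(e^{2in\psi}\int_{\bR^n}J_0(x)e^{-\lambda|x|^2}dx+o(1)\Bigr)
\end{equation}
to \eqref{eq:W}, where $N=2n+(n+1)(2n^2+n)$. The integral in \eqref{eq:major} is
a positive constant times $\lambda^{-n^2-n/2}$, by scaling and analytic
continuation in $\lambda$. In particular it is non-zero.

\smallskip
\noindent{\it An inequality.}
Extend $q$ to $[0,\infty]^n$ by setting $q(y)=0$ if some $y_j=\infty$. We claim
that
\begin{equation}\label{eq:q}
\re q(y)\leq a \ ,\quad\text{with equality only for }y=0 \ .
\end{equation}
Let $\theta_j\in[0,2\psi]$ be the argument of $e^{2i\psi}+y_j^2$, so that
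$\theta_j=2\psi$ exactly when $y_j=0$. The imaginary part of this number is
$\sin2\psi$. Hence
$$
\re q(y)=-\cos(\theta_1+\dots+\theta_n)\prod_j\frac{\sin\theta_j}{\sin2\psi} \ .
$$
If $n\geq2$, then $2\psi<\pi/2$, so the product lies in $[0,1]$. Also
$\sum\theta_j\leq\pi-\psi$, with equality only for $y=0$. This proves the claim
for $n\geq2$. If $n=1$, the expression is $-\sin(2\theta_1)/\sqrt3$. On
$[0,2\pi/3]$ it attains its maximum $1/2=a$ only at the right endpoint.

\smallskip
\noindent{\it The remaining region.}
Take a sequence of pairs $(r,\varphi)$ with $r\to0$, $\varphi\in[-\pi,\pi]^n$ and
$|\varphi|\geq\epsilon r$. After passing to a diagonal subsequence, the limits
$$
y^{(m)}_j=\lim\frac{\operatorname{dist}(m\varphi_j,2\pi\mathbb Z)}{mr}\in[0,\infty]
$$
exist for all $m$ and $j$, and $y^{(1)}\neq0$. For fixed $m$, the quantity
$$
\frac{m^2r^2}{(1-t^me^{im\varphi_j})(1-t^me^{-im\varphi_j})}
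$$
tends to $(e^{2i\psi}+(y^{(m)}_j)^2)^{-1}$, read as $0$ when
$y^{(m)}_j=\infty$. Hence $-r^{2n}R_m\to m^{-2n}q(y^{(m)})$. By \eqref{eq:dom}
and \eqref{eq:q},
$$
\re(-r^{2n}G)\ \lra\ \sum_{m\geq1}m^{-2n-1}\re q(y^{(m)})<Za \ .
$$
The sequence was arbitrary. So there is $\sigma>0$ such that
$\re(-r^{2n}G)\leq Za-\sigma$ for all small $r$ and all $\varphi\in[-\pi,\pi]^n$
with $|\varphi|\geq\epsilon r$. This region contributes
$O(\exp((Za-\sigma)r^{-2n}))$ to \eqref{eq:W}. Since $\re h_r(0)\to Za$, that is
negligible compared with \eqref{eq:major}, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Put $\nu=2n/(2n+1)$. For $0<r\leq1$,
$$
e^{-rw}\dim C_w\leq(1+e^r)^{2n}\prod_{k\geq3}(1+e^{-r(k-2)})^{\dim S^kV}
\leq\exp(C_2r^{-2n}) \ .
$$
The same estimate holds for $C^*(\fg^0,\fsp)_w$. The choice $r=w^{-1/(2n+1)}$
gives the upper bound in all three cases.

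Suppose that the upper limit for $b_w=\dim\cH_w$ were $0$. For every $\kappa>0$
we would then have $|\chi(\cH_w)|\leq M_\kappa\exp(\kappa w^\nu)$ for all
$w\geq1$. By Young's inequality,
$$
\kappa w^\nu\leq\tfrac12raw+C_3\kappa^{2n+1}r^{-2n} \ ,
$$
with $C_3$ depending only on $n$. Since $|t|=e^{-ra}$, summing over $w$ gives
$$
\limsup_{r\to0}r^{2n}\log|\chi(t)|\leq C_3\kappa^{2n+1} \ .
$$
For small $\kappa$ this contradicts Proposition \ref{prop:chi}. So the lower
bound holds for $\cH_w$. The number of cochains of bounded degree grows only
polynomially with $w$. Hence $\cH^k\neq0$ for infinitely many $k$.

Let $I_w\subset\cH_w$ be the image of $\wedge\om^n$, and let $w>2n$. By
Theorem \ref{th:main}(i), the kernels of $\om^j$, $0\leq j\leq n$, filter
$\cH_w$. Multiplication by $\om^j$ embeds $\ker\om^{j+1}/\ker\om^j$ in the kernel
of $\om$ on $\cH_{w-2j}$. For $j<n$ this kernel is $I_{w-2j}$ by
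Theorem \ref{th:main}(ii). Therefore
$$
\dim\cH_w\leq\sum_{j=0}^{n-1}\dim I_{w-2j} \ .
$$

Let $N_w\subset\cL_w$ be the kernel of $\wedge\om^n$, and let $w>0$. The
subspaces $\om^j\wedge\cH_{w+2j}$, $0\leq j\leq n$, filter $\cH_w$, and the last
one is zero. The $j$-th subquotient is a quotient of
$\cH_{w+2j}/(\om\wedge\cH_{w+2j+2})$, which $\Delta$ embeds in $N_{w+2j+2n+2}$.
Therefore
$$
\dim\cH_w\leq\sum_{j=0}^{n-1}\dim N_{w+2j+2n+2} \ .
$$
These two inequalities give the lower bound in the other two cases. Finally,
every non-zero class of positive weight is exotic.
\end{proof}

\begin{remark}
The absolute cohomology $H^*(\ham_{2n})$ is infinite-dimensional as well. In
weight $w$, the Hochschild-Serre spectral sequence starts from
$\cH_w\otimes H^*(\fsp)$. If $\cH_w\neq0$, the term of highest degree in both
factors survives.
\end{remark}

\section{Concluding remarks}

The sequence in Theorem \ref{th:main}(ii) resembles Connes' exact sequence in
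cyclic homology, with $\om$ in place of the periodicity operator. The use of the
Euler field is parallel to Goodwillie's argument for graded algebras \cite{Go}.
On cochains given by graphs, $\Delta$ should be compared with the operation of
deleting a vertex studied by \v{Z}ivkovi\'c \cite{Z}. The proofs above do not
depend on these analogies.

The natural remaining question is whether, for $n\geq2$, every class of positive
weight is of the form $\eta\wedge\om^n$. By Theorem \ref{th:main}(ii), in a
weight $w\neq2$ this is equivalent to $\om\wedge\cH_w=0$. We have proved only
$\om^n\wedge\cH_w=0$, which settles the question when $n=1$. For general $n$, the
proof of Theorem \ref{th:growth} shows that the classes that factor make up at
least the fraction $1/n$ of the cohomology in weights up to $w$, apart from an
error independent of $w$.

All our results concern Gel'fand-Fuks cohomology. They do not decide the question
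of \cite{GKF} whether the Gel'fand-Kalinin-Fuks class is non-zero for some
foliation. Theorem \ref{th:plane} does show that in codimension $2$ an exotic
class can be non-zero on a foliation only if a corresponding class is non-zero in
its leaf cohomology.

\end{document}
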